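\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Oscillatory orbits in the logarithmic $N$ body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 70F10; Secondary 37N05, 37J40, 70H08}

\begin{document}

\begin{abstract}
In two space dimensions the gravitational potential is logarithmic. There is no escape velocity, and every motion of two bodies is bounded. We prove that boundedness fails from three bodies on. For every $N\ge3$, all positive masses and every energy, there are collision-free solutions with zero angular momentum whose diameter has upper limit infinity and lower limit zero. The successive maxima of the diameter can be prescribed. For $N=3$ we also show that every unbounded solution behaves in this way, whatever its angular momentum.
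\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The \emph{logarithmic $N$ body problem} is Newtonian gravitation in a two-dimensional space, where the Green function of the Laplacian is a logarithm. The positions $q_1,\dots,q_N\in\C$ of the masses $m_1,\dots,m_N>0$ satisfy
\begin{equation}\label{eq:N}
\ddot q_i=-\sum_{j\ne i}m_j\frac{q_i-q_j}{|q_i-q_j|^2}.
\end{equation}
We put the center of mass at the origin and choose the unit of time so that $m_1+\dots+m_N=1$. The energy and the angular momentum,
\[
H=\frac12\sum_i m_i|\dot q_i|^2+\sum_{i<j}m_im_j\log|q_i-q_j|,
\qquad G=\sum_i m_i\,q_i\wedge\dot q_i,
\]
are first integrals. We write $D=\max_{i,j}|q_i-q_j|$ for the diameter of the system.

The potential is confining, and for $N=2$ the energy bounds $D$. For $N\ge3$ the energy only gives
\[
\prod_{i<j}|q_i-q_j|^{m_im_j}\le e^H .
\]
One body could therefore travel arbitrarily far, but only if other bodies become bound together arbitrarily tightly. This paper settles whether the dynamics allows this: it does, for every $N\ge3$ and all masses. The solutions we find are \emph{oscillatory}, that is, $\limsup D=\infty$ and $\liminf D<\infty$.

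\subsection{Oscillatory orbits for the inverse square law}

Oscillatory motions appear in Chazy's list of the possible final motions of three bodies \cite{Cha}. Sitnikov \cite{Si} gave the first example, and Alekseev \cite{Al} and Moser \cite{Mo} explained it by symbolic dynamics. The restricted planar circular problem was treated in \cite{LS,GMS}. For three positive masses in the plane, see Moeckel \cite{Moe} and Guardia, Mart\'in, Paradela and Seara \cite{GMPS}; the latter work covers all masses that are not all equal. Gorodetski and Kaloshin \cite{GK} study the Hausdorff dimension of the oscillatory set in restricted problems.

In \cite{GMSS}, oscillatory orbits are obtained by shadowing an infinite chain of excursions, each linked to the next by a scattering map. Seara and Zhang \cite{SZ} do this in a restricted four body problem, after constructing a hierarchical motion of the inner bodies by continuation. We also work in these two stages.

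The constructions just mentioned follow the parabolic orbits, which separate escape from return. For \eqref{eq:N} there is no escape threshold, so a different mechanism is needed. Moreover, the inner bodies cannot remain near one fixed motion. They must supply an unbounded amount of energy.

\subsection{The logarithmic potential}

The two body problem for this potential is well understood, including its apsidal angle \cite{Ca} and the regularization of its collisions \cite{CT,SS}. For more bodies, there are results on singularities \cite{BFT} and on the stability of relative equilibria \cite{BJP,MPS}. The system is also a model in the statistical mechanics of self-gravitating matter \cite{TLPR}. To our knowledge, no unbounded solution of \eqref{eq:N} was known, for any $N$ or any masses.

\subsection{Main result}

\begin{thm}\label{main}
Fix $N\ge3$, positive masses $m_1,\dots,m_N$, and $h\in\R$. Then \eqref{eq:N} has a collision-free solution, defined for all $t\in\R$, with $H=h$, $G=0$ and
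\[
\limsup_{t\to\pm\infty}D(t)=\infty,\qquad \liminf_{t\to\pm\infty}D(t)=0 .
\]
\end{thm}

This is a consequence of the following statement, in which the lengths of the excursions are prescribed. Put
\[
\mu=m_N(1-m_N),\qquad \kappa_c=\sum_{i<j<N}m_im_j,\qquad \gamma=\mu/\kappa_c .
\]

\begin{thm}\label{prescribed}
Fix $N\ge3$, the masses and $h$. There are constants $\sigma,a_*,C>0$ with the following property. Let $(a_k)_{k\in\Z}$ be any sequence with
\begin{equation}\label{eq:adm}
a_k\ge a_*,\qquad \Big|\log\frac{a_{k+1}}{a_k}\Big|\le\frac{\sigma}{\sqrt{\log a_k}} .
\end{equation}
Then there are a collision-free solution on $\R$ with $H=h$, $G=0$, and times $t_k$, such that for all $k$
\[
|t_{k+1}-t_k-\sqrt{2\pi}\,a_k|\le1,\qquad
\Big|\max_{[t_k,t_{k+1}]}D-a_k\Big|\le1,\qquad
D(t_k)\le Ca_k^{-\gamma}.
\]
\end{thm}

\begin{cor}\label{cor}
For every $N\ge3$, all masses and every $h$, the level $\{H=h,\ G=0\}$ contains collision-free solutions of each of the following kinds:
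\begin{enumerate}
\item solutions with any of the four combinations of bounded and oscillatory behavior in the past and in the future;
\item solutions with $\limsup_{t\to+\infty}D(t)\sqrt{\log t}/t>0$;
\item for any given function $f(t)\to\infty$, forward oscillatory solutions with $D(t)\le f(t)$ for all large $t$.
\end{enumerate}
\end{cor}

For three bodies there is no other type of final motion.

\begin{thm}\label{three}
Let $N=3$. A collision-free solution on $[0,\infty)$, with any energy and angular momentum, is either bounded or satisfies $\limsup D=\infty$ and $\liminf D=0$.
\end{thm}

Thus the analogue of Chazy's list has exactly two entries, and for all masses every combination of past and future occurs.

\begin{rmk}
We do not construct unbounded solutions with $G\neq0$. In that case the outer body would pass at a distance much larger than the size of the inner system, and the exchange of energy used below is lost. We also do not know whether the rate in Corollary \ref{cor}(2) is optimal.
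\end{rmk}

\subsection{Scheme of the proof}

We call the first $n=N-1$ bodies the \emph{cluster} and the last one the \emph{comet}. Lengths are measured in units of the size of the cluster. If the comet reaches the distance $e^L$, it returns after a time of order $e^L$, with speed close to $V=\sqrt{2L}$. Since $G=0$, it crosses the cluster along a line that passes almost through its center.

(I) \emph{The flyby.} Each body of the cluster receives an impulse of size about $\pi m_N/V$ per unit mass, directed towards that line. This is the impulse approximation of stellar dynamics \cite{BT}; compare also the kick map of \cite{TT}. The small parameter is $1/V$, so no condition on the masses is needed.

(II) \emph{The cluster.} It must survive waiting times that tend to infinity, so we keep it close to a rescaled copy of one KAM torus. The flyby changes the actions by a multiple of the gradient of a function $w$ on this torus. We construct a torus on which $w$ has a nondegenerate critical point. Near that point the kick can take any small value. In particular, it can move the cluster to a slightly smaller copy of the torus, and the energy released goes to the comet.

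(III) \emph{The chain.} A change of the actions of order $Le^{-L}$ produces any desired change of the angles at the next flyby. Consecutive flybys therefore decouple, as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. We solve the matching conditions for the whole chain by a fixed point argument that only uses $C^0$ estimates.

\subsection{Organization of the article}

Section \ref{s2} constructs the torus. Section \ref{s3} estimates the excursions and the flybys, and proves Theorems \ref{main} and \ref{prescribed} and Corollary \ref{cor}. Section \ref{s4} proves Theorem \ref{three}. A normal form used in Section \ref{s2} is derived in Appendix \ref{A}.

\section{Invariant tori for the cluster}\label{s2}

In this section we consider $n\ge2$ bodies with arbitrary positive masses, not normalized, and with center of mass at the origin. There are $d=2n-2$ degrees of freedom. The dilation $S_\lambda(q,\dot q)=(\lambda q,\dot q)$ takes a solution $q(t)$ to the solution $\lambda q(t/\lambda)$, and
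\begin{equation}\label{eq:scale}
H\circ S_\lambda=H+\Big(\sum_{i<j}m_im_j\Big)\log\lambda,\qquad G\circ S_\lambda=\lambda G .
\end{equation}
We write $\T=\R/2\pi\Z$ and $\p_\omega=\omega\cdot\p_\theta$.

\subsection{Kolmogorov tori}

A \emph{Kolmogorov torus} is a collision-free invariant torus $\cT$ near which there are real analytic symplectic coordinates $(I,\theta)\in\R^d\times\T^d$ with $\cT=\{I=0\}$ and
\[
H=E+\omega\cdot I+\tfrac12\,I\cdot Q(\theta)I+O(|I|^3),
\]
where $\omega$ is Diophantine and the average $Q$ of the symmetric matrix $Q(\theta)$ is invertible. By Birkhoff's normal form, for any $m\ge2$ the coordinates can be changed, keeping them fixed on $\cT$, so that
\begin{equation}\label{eq:BNF}
H=K_m(I)+O(|I|^{m+1}),\qquad K_m=E+\omega\cdot I+\tfrac12\,I\cdot QI+\cdots,
\end{equation}
with $K_m$ a polynomial.

\begin{thm}\label{torus}
For every $n\ge2$ and all positive masses, there is a Kolmogorov torus $\cT$ with the following property.
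\begin{itemize}
\item[$(*)$] The function $w=\im q_n|_{\cT}$ has a nondegenerate critical point $\theta^*$, at which $\im q_n>0$ and $\im q_i<0$ for all $i<n$.
\end{itemize}
\end{thm}

We prove this by induction in the next two subsections. We first record a consequence of the scaling symmetry, which will give the twist of the excursions.

\begin{lem}\label{twist}
Every Kolmogorov torus satisfies $\omega\cdot Q^{-1}\omega=-\sum_{i<j}m_im_j$.
\end{lem}

\begin{proof}
Use \eqref{eq:BNF} with $m=2$. For $\lambda$ near $1$, let $(I_\lambda(\theta),\Theta_\lambda(\theta))$ be the coordinates of $S_\lambda(0,\theta)$. This torus is invariant with frequency $\omega/\lambda$, so
\[
\lambda^{-1}\p_\omega I_\lambda=O(|I_\lambda|^3),\qquad
\lambda^{-1}\p_\omega\Theta_\lambda=\omega+QI_\lambda+O(|I_\lambda|^2).
\]
Denote by a prime the derivative at $\lambda=1$. Then $\p_\omega I'=0$ and $\p_\omega\Theta'-\omega=QI'$. Hence $I'$ is constant, and averaging gives $QI'=-\omega$. Differentiating \eqref{eq:scale} gives $\omega\cdot I'=\sum_{i<j}m_im_j$.
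\end{proof}

\subsection{The two body problem}

\begin{lem}\label{two}
For any two masses there is a Kolmogorov torus, with frequency $\nu$, on which the relative position $X(\psi)$, $\psi\in\T^2$, has these properties:
\begin{enumerate}
\item $\im X$ has a nondegenerate positive maximum;
\item $X^2$ has zero mean, and if $Z$ is the solution with zero mean of $\p_\nu^2Z=X^2$, then $\re(\zeta Z)$ has a nondegenerate critical point for every $\zeta\in\C\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling time, the equation is $\ddot x=-x/|x|^2$. The noncircular orbits with positive angular momentum have analytic action-angle coordinates $(J,\psi)$, where $\psi_1$ is the radial phase and rotations translate $\psi_2$. Up to dilations, the tori form a one parameter family.

The ratio $\nu_2/\nu_1$ is the apsidal angle divided by $\pi$. It is analytic along the family, and it is not constant, because it is strictly monotone \cite{Ca}. Dilations multiply $\nu$ by $1/\lambda$. Hence $\p\nu/\p J$ is invertible wherever the derivative of the ratio along the family is not zero. It follows that there are Kolmogorov tori arbitrarily close to circular orbits.

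Fix the angular momentum to be $1$, and let $e$ be the amplitude of the radial oscillation. Linearizing at the circular orbit gives $\nu=(\sqrt2,1)+O(e^2)$ and
\[
X=e^{i\psi_2}\big(1+e\cos\psi_1-i\sqrt2\,e\sin\psi_1+O(e^2)\big).
\]
Here and below the remainders depend only on $\psi_1$ and are estimated in a complex strip. Therefore
\[
X^2=e^{2i\psi_2}\Big(1+e\big[(1-\sqrt2)e^{i\psi_1}+(1+\sqrt2)e^{-i\psi_1}\big]+O(e^2)\Big).
\]
The divisors $2\nu_2+k\nu_1$, $k\in\Z$, are bounded away from zero. So
\[
Z=-\tfrac14e^{2i\psi_2}\Big(1+e\big[c_+e^{i\psi_1}+c_-e^{-i\psi_1}\big]+O(e^2)\Big),\qquad
c_\pm=\frac{4(1\mp\sqrt2)}{(2\pm\sqrt2)^2}.
\]
Since $c_++c_-=28$,
\[
|X|=1+e\cos\psi_1+O(e^2),\qquad 4|Z|=1+28e\cos\psi_1+O(e^2).
\]
For small $e>0$, both are positive functions of $\psi_1$ with a nondegenerate maximum. Each of $\im X$ and $\re(\zeta Z)$ has the form $f(\psi_1)\cos(k\psi_2+\alpha(\psi_1))$, where $k\in\{1,2\}$ and $f$ is a positive multiple of $|X|$ or $|Z|$. Using $k\psi_2+\alpha(\psi_1)$ as the second coordinate, we see that each has a nondegenerate positive maximum.
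\end{proof}

Lemma \ref{two}(1) proves Theorem \ref{torus} for $n=2$.

\subsection{Continuation from \texorpdfstring{$n$ to $n+1$}{n to n+1} bodies}

We add a body by splitting an existing one into a tight binary. For periodic orbits this is a classical device \cite{Me}. KAM tori for the inverse square law are constructed by successive splittings in \cite{NCP}. Here we must carry $(*)$ through the induction.

We use the following quantitative KAM theorem of Chierchia and Koudjinan \cite[Theorem A and Remark (iv)]{CK}.

\begin{thm}[\cite{CK}]\label{KAM}
Let $d\ge2$, $\tau\ge d-1$, $0<s\le1$ and $r,\alpha>0$. Let $K(p)$ and $P(p,\varphi)$ be real analytic, with bounded holomorphic extensions to $|p-p_0|<r$, $|\im\varphi|<s$. Assume that $\Omega=\p K(p_0)$ satisfies $|\Omega\cdot k|\ge\alpha|k|_1^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$, and that $\p^2K(p_0)$ is invertible. Put
\[
\mathsf K=\sup|\p^2K|,\quad \mathsf T=|\p^2K(p_0)^{-1}|,\quad
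\vartheta=\mathsf{KT},\quad \epsilon=\mathsf K\,\alpha^{-2}\sup|P| .
\]
There is $C=C(d,\tau,s)$ such that, if $\alpha\le r/\mathsf T$ and $C\vartheta^4\epsilon\le1$, then $K+P$ has a Kolmogorov torus $\varphi\mapsto(p_0+v(\varphi),\varphi+u(\varphi))$ on which the flow is $\dot\varphi=\Omega$. For $|\im\varphi|<s/2$,
\[
\max\{|u|,\ \mathsf K\alpha^{-1}|v|\}\le C\vartheta^3\epsilon .
\]
\end{thm}

\begin{prop}\label{split}
Suppose that the masses $m_1,\dots,m_n$ admit a Kolmogorov torus satisfying $(*)$, and let $m_1=m'+m''$ with $m',m''>0$. Then the $n+1$ masses $m',m'',m_2,\dots,m_n$ also admit one, with the same last body.
\end{prop}

Theorem \ref{torus} follows. Start from the two masses $m_1+\dots+m_{n-1}$ and $m_n$, and apply Proposition \ref{split} $n-2$ times.

\begin{proof}
\emph{Step 1. The Hamiltonian.} Place the two new bodies at $q_1-(m''/m_1)\eta x$ and $q_1+(m'/m_1)\eta x$, where $\eta>0$ is small. Put $\bar m=m'm''/m_1$. Up to a constant, the energy is the sum of three terms: the $n$ body energy of $q=(q_1,\dots,q_n)$; the two body energy of the position $x$ with velocity $\frac{d}{dt}(\eta x)$; and $\eta^2P$. The function $P$ is analytic in $(q,x,\eta)$ near $\eta=0$, and expanding the logarithms gives
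\[
P=-\frac{\bar m}2\sum_{j=2}^nm_j\re\frac{x^2}{(q_j-q_1)^2}+O(\eta).
\]
In particular,
\begin{equation}\label{eq:force}
\ddot q=F(q)+\eta^2F^{\rm tid}(q,x)+O(\eta^3),\qquad
F^{\rm tid}_n=-\bar m\,\overline{x^2(q_n-q_1)^{-3}},
\end{equation}
where $F$ is the $n$ body acceleration.

For $q$, use coordinates $(I,\theta)$ as in \eqref{eq:BNF}, with $m=20$. For $x$, use action-angle coordinates $(J,\psi)$ translated so that the torus of Lemma \ref{two} is $\{J=0\}$, and let $g(J)$ be the two body Hamiltonian. Write $Y=(J,I)$ and $\varphi=(\psi,\theta)$. The symplectic form is $\eta\,dJ\wedge d\psi+dI\wedge d\theta$, and up to a constant
\begin{equation}\label{eq:Heta}
H=g(J)+K_{20}(I)+\eta^2P(Y,\varphi,\eta)+O(|I|^{21}).
\end{equation}

\emph{Step 2. The torus.} By Lemma \ref{NF} there is a symplectic map $\Phi_\eta$, analytic in $(Y,\varphi,\eta)$ and with $\Phi_0={\rm id}$, such that
\[
H\circ\Phi_\eta=\cN(Y,\eta)+O\big((|Y|+|\eta|)^{21}\big),\qquad \cN=g+K_{20}+O(\eta^2).
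\]
The Hessian of $g+K_{20}$ at $0$ is invertible. So $\p_Y\cN(Y_\eta,\eta)=(\nu,\omega)$ has a solution $Y_\eta=O(\eta^2)$ that is analytic in $\eta$. In the canonical actions $p=(\eta J,I)$, the frequency at the corresponding point $p_0$ is $\Omega=(\nu/\eta,\omega)$.

Take $\tau$ large enough for the dimension, for the Diophantine exponent of $\omega$, and for the convergence of
\[
\Sigma=\sum_{k\ne0,\ l}|k\cdot\nu|^{-1}(|k|_1+|l|_1)^{-\tau}.
\]
Consider the numbers $\lambda\in[j,j+1]$ such that $|\lambda\,k\cdot\nu+l\cdot\omega|<j^{-3}(|k|_1+|l|_1)^{-\tau}$ for some $(k,l)$ with $k\ne0$. They form a set of measure at most $2\Sigma j^{-3}$. Hence there is a sequence $\eta\to0$ along which $\Omega$ is Diophantine with exponent $\tau$ and constant $\alpha=\eta^3$. From now on $\eta$ belongs to this sequence.

Apply Theorem \ref{KAM} with $r=\eta^2$ and a fixed small $s$. On this domain $|Y|=O(\eta)$, so the perturbation is $O(\eta^{21})$. Also $\mathsf K=O(\eta^{-2})$ and $\mathsf T=O(1)$. Therefore $\vartheta=O(\eta^{-2})$ and $\epsilon=O(\eta^{13})$, and the hypotheses hold for small $\eta$. We obtain a Kolmogorov torus with parametrization
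\[
\varphi\mapsto\Phi_\eta(Y_\eta,\varphi)+O(\eta^7)
\]
in a fixed complex strip. The first term is analytic in $\eta$. On the torus we therefore have, in every $C^k$ norm,
\[
q=\sum_{j=0}^4\eta^jq^{(j)}(\psi,\theta)+O(\eta^5),\qquad x=X(\psi)+O(\eta).
\]
The coefficients do not depend on $\eta$, and $q^{(0)}(\theta)$ is the old torus.

\emph{Step 3. The critical point.} On the torus, \eqref{eq:force} reads
\[
(\p_\nu+\eta\p_\omega)^2q=\eta^2F(q)+\eta^4F^{\rm tid}(q,x)+O(\eta^5),
\]
where $\p_\nu$ acts on $\psi$ and $\p_\omega$ acts on $\theta$. Compare powers of $\eta$. Let $j\le3$, and suppose that the coefficients of order less than $j$ are independent of $\psi$. Then so is $\p_\nu^2q^{(j)}$. This function has zero mean in $\psi$, so it vanishes, and $q^{(j)}$ is independent of $\psi$ too.

At order four, $\p_\nu^2q^{(4)}-F^{\rm tid}(q^{(0)},X)$ is independent of $\psi$. Since $X^2$ has zero mean, $q_n^{(4)}$ differs from $-\bar m\,\overline{Z\,(q_n^{(0)}-q_1^{(0)})^{-3}}$ by a function of $\theta$. Thus, in $C^2$,
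\[
\im q_n=w_\eta(\theta)+\eta^4\re\big(\zeta(\theta)Z(\psi)\big)+O(\eta^5),\qquad
\zeta=\frac{-i\bar m}{(q_n^{(0)}-q_1^{(0)})^3}\ne0,
\]
where $w_\eta$ converges to the old function $w$. It follows that
\[
\big(\eta^{-4}\p_\psi\im q_n,\ \p_\theta\im q_n\big)\longrightarrow
\big(\p_\psi\re(\zeta Z),\ \p_\theta w\big)\qquad\text{in }C^1 .
\]
Let $\psi^*$ be a nondegenerate critical point of $\re(\zeta(\theta^*)Z)$, given by Lemma \ref{two}(2). The limit map vanishes at $(\psi^*,\theta^*)$. Its derivative there is block triangular with invertible diagonal blocks. For small $\eta$, the function $\im q_n$ therefore has a nondegenerate critical point close to $(\psi^*,\theta^*)$. The sign conditions in $(*)$ are open, and both new bodies are close to $q_1$, so these conditions still hold.
\end{proof}

\section{Oscillatory orbits in the \texorpdfstring{$N$}{N} body problem}\label{s3}

\subsection{Setup}

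We return to $N=n+1$ bodies with total mass $1$. Let $z_1,\dots,z_n$ and $y$ be the positions of the cluster bodies and of the comet, relative to the center of mass of the cluster. Let $H_c$ and $G_c$ be the energy and angular momentum of $(z,\dot z)$. Then
\begin{gather*}
H=H_c+\frac\mu2|\dot y|^2+U(z,y),\qquad G=G_c+\mu\,y\wedge\dot y,\\
U=m_N\sum_{i=1}^nm_i\log|y-z_i|=\mu\log|y|+P(z,y).
\end{gather*}
Put $\rho=|y|$. Since $\sum m_iz_i=0$, for bounded $z$ and large $\rho$ we have
\[
|P|+|\p_zP|=O(\rho^{-2}),\qquad |\p_yP|=O(\rho^{-3}).
\]
By \eqref{eq:scale}, the dilation $S_\lambda$ adds $\kappa\log\lambda$ to $H$, where $\kappa=\kappa_c+\mu$.

Fix a torus for the cluster as in Theorem \ref{torus}. After a dilation, we may assume that $H_c=0$ on it. Use the coordinates \eqref{eq:BNF} with $m=2$ on a compact neighborhood $\{|I|\le r_0\}$, and regard $\theta$ as a point of $\R^d$. Lemma \ref{twist} shows that the matrix
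\[
A=Q-\mu^{-1}\omega\omega^{\top}
\]
is invertible, because $\det A=(1+\kappa_c/\mu)\det Q$.

By $(*)$ we can fix a closed ball $B\subset\R^d$ centered at $\theta^*$, and constants $\beta,\epsilon_0>0$, such that
\begin{itemize}
\item $\im z_n(0,\varphi)\ge\beta$ and $\im z_i(0,\varphi)\le-\beta$ for $i<n$ and $\varphi\in B$;
\item $\nabla w$ is a homeomorphism from $B$ onto a set that contains the closed ball of radius $\epsilon_0$ about $0$.
\end{itemize}

We work on the levels $\{H=\mu L,\ G=0\}$ and put
\[
V=\sqrt{2L},\qquad T=\sqrt{\pi/2}\;e^L,\qquad \delta=Le^{-L}.
\]
We will fix a large radius $R$, and then take $L\ge L_0(R)$ large. The constants $C$, and those in $O(\cdot)$, are independent of $R$ and $L$. Those in $O_R(\cdot)$ may depend on $R$.

Let $\varsigma=\pm1$. A state on our level with $y=\varsigma R$ is called \emph{incoming} if $\dot\rho<0$ and \emph{outgoing} if $\dot\rho>0$. An incoming or outgoing state is determined by $L$, $\varsigma$ and $(I,\theta)$, because $G=0$ determines $\im\dot y$ and the energy then determines $|\re\dot y|$.

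We use repeatedly that a rotation through a small angle $\alpha$ changes $(I,\theta)$ by $O(|\alpha|)$. Similarly, $S_\lambda$ changes $(I,\theta)$ by $O(|\log\lambda|)$ when $\lambda$ is near $1$.

\subsection{The excursions}

As long as $|I|\le r_0$ and $\rho\ge R$, the quantity $y\wedge\dot y=-G_c/\mu$ is bounded. The equations of motion then give
\begin{equation}\label{eq:far}
\begin{aligned}
\dot I&=O(|I|^3+\rho^{-2}),&\qquad \dot\theta&=\omega+QI+O(|I|^2+\rho^{-2}),\\
\ddot\rho&=-\rho^{-1}\big(1+O(\rho^{-2})\big),& \tfrac{d}{dt}\arg y&=O(\rho^{-2}).
\end{aligned}
\end{equation}

Let $|I_0|\le\delta$, $\theta_0\in\R^d$ and $\varsigma=\pm1$. We look for a state on our level with cluster coordinates $(I_0,\theta_0)$, with $y=\varsigma\bar\rho$, and with $\dot\rho=0$. The energy equation is
\[
H_c+\frac{G_c^2}{2\mu\bar\rho^2}+\mu\log\bar\rho+P(z,\varsigma\bar\rho)=\mu L .
\]
Its left side is strictly increasing for $\bar\rho\ge R$. So there is a unique solution in that range, it depends continuously on $(I_0,\theta_0)$, and
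\begin{equation}\label{eq:apo}
\bar\rho=e^L(1-\omega\cdot I_0/\mu)+O(1).
\end{equation}
We call this state the \emph{apocenter} with data $(I_0,\theta_0)$.

\begin{lem}\label{exc}
Let $R$ be large and $L\ge L_0(R)$. Along the orbit of an apocenter, $\rho$ decreases in both directions of time. It reaches $R$ at times $\pm\tau^\pm$, where $\tau^\pm=T+O(L)$, and in between there is no collision and $|I|\le C/(RV)$.

Rotate the two end states so that $y=\varsigma R$. The resulting cluster coordinates $(I^\pm,\theta^\pm)$ are continuous functions of $(I_0,\theta_0)$, and
\[
|I^\pm|\le\frac{C}{RV},\qquad
\theta^\pm=\theta_0\pm T(\omega+AI_0)+r^\pm,\qquad |r^\pm|\le CV .
\]
\end{lem}

\begin{proof}
We treat positive times; negative times are handled in the same way. Consider the maximal interval $[0,\tau]$ on which $\rho\ge R$ and $|I|\le\rho^{-2/3}$. For large $R$, the estimates \eqref{eq:far} hold there. Hence $\rho$ is strictly concave and decreasing, and $\tau$ is finite.

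Put $u=\log(\bar\rho/\rho)$. Integrating the equation for $\ddot\rho$ gives $\dot\rho^2=2u\,(1+O(\rho^{-2}))$, that is,
\begin{equation}\label{eq:dt}
dt=\big(1+O(\rho^{-2})\big)\frac{\rho\,du}{\sqrt{2u}} .
\end{equation}
Consequently
\begin{equation}\label{eq:b}
\int_0^t\rho^{-2}\,dt\le\frac C{\bar\rho}\int_0^u\frac{e^v}{\sqrt v}\,dv\le Cb,
\qquad b:=\frac1{\rho\sqrt{1+u}} .
\end{equation}
On our interval $\dot I=O(\rho^{-2})$, so $|I-I_0|\le Cb$. This gives
\[
|I|\le\delta+C/\rho<\rho^{-2/3}
\]
when $R$ and $L$ are large. The interval therefore ends at $\rho=R$.

At that point $u$ takes a value $u_R\in[L/2,L+1]$. Since $b$ increases with $u$, we have $b\le C/(RV)$ throughout. This proves the bound on $I$, and by \eqref{eq:far} and \eqref{eq:b} the change of $\arg y$ is at most $C/(RV)$. There is no collision, because the cluster stays near the torus and $\rho\ge R$.

We have $\int_0^\infty e^{-u}(2u)^{-1/2}du=\sqrt{\pi/2}$, and the part of this integral with $u>u_R$ is at most $R/(\bar\rho\sqrt{2u_R})$. So \eqref{eq:apo}, \eqref{eq:dt} and \eqref{eq:b} give
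\[
\tau=\sqrt{\pi/2}\;\bar\rho+O(1)=T(1-\omega\cdot I_0/\mu)+O(1).
\]
Next, $\dot\theta=\omega+QI_0+O(b+\delta^2+\rho^{-2})$. Here $\delta^2\tau=O(1)$ and
\[
\int_0^\tau b\,dt\le C\int_0^{u_R}\frac{du}{\sqrt u}\le CV .
\]
Therefore
\[
\theta(\tau)=\theta_0+\tau(\omega+QI_0)+O(V)=\theta_0+T(\omega+AI_0)+O(V).
\]
The final rotation changes the coordinates by $O(1/(RV))$. Continuity holds because the orbit crosses $\rho=R$ transversally.
\end{proof}

\subsection{The scattering map of a flyby}

Put $c_0=2\pi m_Nm_n$.

\begin{lem}\label{fly}
Let $R$ be large, $L\ge L_0(R)$, $0<\sigma_1\le1$ and $|\log\lambda|\le\sigma_1/V$. Take an incoming state with $y=\varsigma R$ and cluster coordinates $(I,\varphi)$, where $|I|\le1/V$ and $\varphi\in B$. Its orbit has no collision and reaches $\rho=\lambda R$, with $\dot\rho>0$, in a time less than $3R/V$. During this time $(I,\theta)$ changes by $O_R(1/V)$.

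Rotate the end state so that $y=-\varsigma\lambda R$, and apply $S_{1/\lambda}$. The result is an outgoing state with $y=-\varsigma R$, $G=0$ and $H=\mu L-\kappa\log\lambda$. Its cluster coordinates $(I',\varphi')$ are continuous functions of $(I,\varphi)$, and
\[
I'=I-\frac{c_0}V\nabla w(\varphi)+\Delta,\qquad
|\Delta|\le\frac CV\Big(\frac1R+\sigma_1\Big),\qquad |\varphi'-\varphi|\le1 .
\]
\end{lem}

\begin{proof}
Take $\varsigma=1$; the other case only reverses the direction of travel along the real axis. Initially $|\im\dot y|\le C/R$, because $G=0$. The energy then gives $\re\dot y=-V+O_R(1/V)$.

For $0\le t\le3R/V$, as long as $|I|\le r_0$ and all $|y-z_i|\ge\beta/2$, the derivatives of $I$, $\theta$ and $\dot y$ are bounded. These quantities therefore change by $O_R(1/V)$. Hence
\[
\re y=R-Vt+O_R(V^{-2}),\qquad
|\im y|\le\Big(\frac CR+O_R(V^{-1})\Big)\frac{3R}V\le\frac CV,
\]
and $z=z(0,\varphi)+O_R(1/V)$. Since $|\im z_i(0,\varphi)|\ge\beta$, the assumed inequalities remain strict on the whole interval. The orbit crosses $\rho=\lambda R$ outwards and transversally, at time $2R/V+O_R(V^{-2})$. At that time $-y$ has argument at most $C/(RV)$ in absolute value.

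We have $\dot I=-\p_\theta H_c-\p_\theta U$ and $\p_\theta H_c=O(|I|^3)$. So the change of $I$ is
\[
-\frac1V\,\p_\varphi\int_{-R}^RU\big(z(0,\varphi),\xi\big)\,d\xi+O_R(V^{-2}).
\]
For bounded $z\in\C\setminus\R$, put $f(z)=\int_{-R}^R\log|\xi-z|\,d\xi$. Then
\begin{align*}
\frac{\p f}{\p\re z}&=\log\Big|\frac{R+z}{R-z}\Big|=O(1/R),\\
\frac{\p f}{\p\im z}&=\int_{-R}^R\frac{\im z}{|\xi-z|^2}\,d\xi=\pi\operatorname{sign}(\im z)+O(1/R).
\end{align*}
On $B$, the sign conditions and $\sum m_iz_i=0$ give
\[
\sum_im_i|\im z_i|=2m_n\im z_n=2m_nw .
\]
So the change of $I$ equals $-c_0\nabla w(\varphi)/V+O(1/(RV))$, once $L\ge L_0(R)$. The rotation contributes a further $O(1/(RV))$, and the dilation contributes $O(\sigma_1/V)$.
\end{proof}

\subsection{Shadowing an infinite chain}

\begin{prop}\label{chain}
There are $R,\sigma_1,L_0>0$ with the following property. Let $L_k\ge L_0$, $k\in\Z$, and define $\lambda_k$ by $\mu L_{k+1}=\mu L_k-\kappa\log\lambda_k$. Assume that $|\log\lambda_k|\le\sigma_1/V_k$, where a subscript $k$ refers to $L=L_k$. Then there are apocenters, on the levels $L_k$ and with signs $\varsigma_k=(-1)^k$, such that for every $k$ the map of Lemma \ref{fly} with $\lambda=\lambda_k$ takes the incoming end state of excursion $k$ to the outgoing end state of excursion $k+1$.
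\end{prop}

\begin{proof}
The unknowns are the apocenter data $(I_k,\theta_k)$ and the angles $\varphi_k$ at which the flybys start. They range over the compact convex set
\[
\mathcal K=\prod_{k\in\Z}\{|I_k|\le\delta_k\}\times\{|\theta_k|\le L_k\}\times B,
\]
with the product topology.

Given a point of $\mathcal K$, Lemma \ref{exc} defines $I_k^\pm$, $\theta_k^\pm$ and $r_k^\pm$. For large $R$ we have $|I_k^+|\le1/V_k$. We may thus apply Lemma \ref{fly} to $(I_k^+,\varphi_k)$, which defines $I_k'$, $\varphi_k'$ and $\Delta_k$. We must arrange that
\[
\theta_k^+\equiv\varphi_k,\qquad \theta_k^-\equiv\varphi_{k-1}'\pmod{2\pi\Z^d},\qquad I_k'=I_{k+1}^- .
\]
Choose $\chi_k\in[0,2\pi)^d$ congruent to $T_k\omega$. It is enough to solve
\begin{equation}\label{eq:match}
\begin{aligned}
\theta_k+\chi_k+T_kAI_k+r_k^+&=\varphi_k,\\
\theta_k-\chi_k-T_kAI_k+r_k^-&=\varphi_{k-1}',\\
c_0\nabla w(\varphi_k)&=V_k\,(I_k^+-I_{k+1}^-+\Delta_k).
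\end{aligned}
\end{equation}
These equations hold at any fixed point of the map defined by
\begin{align*}
\hat\theta_k&=\tfrac12\big(\varphi_k+\varphi_{k-1}'-r_k^+-r_k^-\big),\\
\hat I_k&=(2T_k)^{-1}A^{-1}\big(\varphi_k-\varphi_{k-1}'-2\chi_k-r_k^++r_k^-\big),\\
\hat\varphi_k&=(\nabla w|_B)^{-1}\big(c_0^{-1}V_k(I_k^+-I_{k+1}^-+\Delta_k)\big).
\end{align*}

For large $L_0$ we have $V_{k+1}\ge V_k/2$. By Lemmas \ref{exc} and \ref{fly}, the argument of $(\nabla w|_B)^{-1}$ then has norm at most $C(1/R+\sigma_1)$. Fix $R$ large and $\sigma_1$ small so that this is at most $\epsilon_0$. Then $\hat\varphi_k$ is well defined and lies in $B$. Enlarging $L_0$, we also get
\[
|\hat\theta_k|\le CV_k\le L_k,\qquad |\hat I_k|\le CV_ke^{-L_k}\le\delta_k .
\]
So the map sends $\mathcal K$ into itself. It is continuous, since each component depends continuously on finitely many coordinates. The Schauder--Tychonoff theorem gives a fixed point. Incoming and outgoing states are determined by their level, sign and cluster coordinates, so \eqref{eq:match} implies that the states match.
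\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribed}]
Put
\[
L_k=\frac{\kappa\log a_k-h}{\kappa_c},\qquad \Lambda_k=e^{h/\kappa_c}a_k^{-\gamma}.
\]
Using $\kappa=\kappa_c+\mu$, one checks that
\[
\Lambda_ke^{L_k}=a_k,\qquad \mu L_k+\kappa\log\Lambda_k=h,\qquad
\lambda_k=\frac{\Lambda_{k+1}}{\Lambda_k}=\Big(\frac{a_k}{a_{k+1}}\Big)^{\gamma}.
\]
If $a_*$ is large, then $L_k\ge L_0$ and $V_k^2\le3(\kappa/\kappa_c)\log a_k$. So \eqref{eq:adm} implies the hypothesis of Proposition \ref{chain}, provided $\sigma$ is small.

Apply $S_{\Lambda_k}$ to the $k$th excursion and the $k$th flyby given by that proposition. All the resulting orbit segments have $H=h$ and $G=0$. The end of each segment agrees with the beginning of the next one up to a rotation. Rotating the segments one after another, in both directions from $k=0$, we join them into one collision-free solution.

Let $t_k$ be the time at which excursion $k$ begins. The radius $R$ is now fixed, so we allow the constants to depend on it. By \eqref{eq:apo} and Lemmas \ref{exc} and \ref{fly},
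\begin{gather*}
t_{k+1}-t_k=\Lambda_k\big(2T_k+O(L_k)\big)=\sqrt{2\pi}\,a_k+O(\Lambda_kL_k),\\
\max_{[t_k,t_{k+1}]}D=\Lambda_k\big(e^{L_k}+O(L_k)\big)=a_k+O(\Lambda_kL_k),\qquad
D(t_k)=O(\Lambda_k).
\end{gather*}
Since $\Lambda_kL_k\to0$ as $a_k\to\infty$, the stated estimates hold when $a_*$ is large. In particular $t_k\to\pm\infty$ as $k\to\pm\infty$, so the solution is defined on all of $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Enlarge $a_*$ so that every sequence with $a_k\ge a_*$ and $|a_{k+1}-a_k|\le1$ satisfies \eqref{eq:adm}. Normalize $t_0=0$, so that $t_k\ge k$ for $k\ge0$.

The sequence $a_k=a_*+|k|$ gives Theorem \ref{main}. Making it constant on one or both half-lines gives (1).

For (3), take a nondecreasing unbounded sequence with steps at most $1$, such that $a_k+1\le\inf_{t\ge k}f(t)$ for large $k$.

For (2), take $a_k=a_*$ for $k\le0$, and $a_{k+1}=a_k\exp(\sigma/\sqrt{\log a_k})$ for $k\ge0$. For $0\le j<k$ we have $a_{j+1}-a_j\ge\sigma a_j/\sqrt{\log a_k}$. Summing over $j$ gives $t_{k+1}\le Ca_k\sqrt{\log a_k}$. At the time $t$ of the $k$th maximum we thus have $t/\sqrt{\log t}\le Ca_k$, while $D(t)\ge a_k-1$.
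\end{proof}

\section{Final motions of three bodies}\label{s4}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that $D$ is unbounded, and fix $\varepsilon\in(0,1)$. We show that if $D(t_1)$ is large enough, then $D\le2\varepsilon$ at some later time. In this proof the constants depend only on the masses, $H$ and $G$.

Label the bodies so that $x=q_2-q_1$ is the shortest side at time $t_1$. Let $y$, $\rho$, $U$ and $H_c$ be as in Section \ref{s3}, with the cluster $\{1,2\}$. Put $\ell=\exp(H_c/(m_1m_2))$. Then
\[
|x|=\ell\exp\Big(-\frac{|\dot x|^2}{2(m_1+m_2)}\Big),
\]
so $|x|\le\ell$ and $|x||\dot x|\le C\ell$. At time $t_1$ both long sides are at least $D/2$. Hence $H_c\le H-\mu\log(D/2)$. As $D(t_1)\to\infty$, it follows that $\ell(t_1)\to0$ and $\rho(t_1)\to\infty$.

Follow the solution as long as $\rho\ge\varepsilon$ and $\ell\le\varepsilon/2$. The tidal acceleration of $x$ has modulus
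\[
\frac{m_3|x|}{|q_3-q_1||q_3-q_2|}\le\frac{4|x|}{\rho^2},
\]
so $|\dot H_c|\le C\ell/\rho^2$. Also $|G_c|\le C\ell$, so $y\wedge\dot y$ is bounded. Therefore
\begin{equation}\label{eq:three}
\Big|\frac d{dt}\frac1\ell\Big|\le\frac C{\rho^2},\qquad
\Big|\ddot\rho+\frac1\rho\Big|\le\frac C{\rho^3}.
\end{equation}

Fix $R\ge1$ so that $\ddot\rho\le-1/(2\rho)$ for $\rho\ge R$. While $\rho\ge R$, the function $\rho$ is strictly concave, so it has at most one increasing and one decreasing phase. On an interval of monotonicity where its largest value is $\hat\rho$, we have $\dot\rho^2\ge\log(\hat\rho/\rho)$. As in \eqref{eq:b}, this bounds $\int\rho^{-2}dt$ over the interval by an absolute constant.

During the increasing phase $\dot\rho^2+\log\rho$ does not increase. So $\rho$ stays bounded, $\ddot\rho$ stays below a negative constant, and this phase ends in finite time. Then $\rho$ falls to $R$, where $\dot\rho^2\ge\log(\rho(t_1)/R)$. On $\varepsilon\le\rho\le R$ we have $|\ddot\rho|\le C\varepsilon^{-3}$. If $\rho(t_1)$ is large, $\rho$ therefore reaches $\varepsilon$ within one more unit of time.

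All of this holds provided $\ell$ does not reach $\varepsilon/2$ first. But on the part of the orbit just described, \eqref{eq:three} shows that $1/\ell$ changes by at most $C(1+\varepsilon^{-2})$. If $\ell(t_1)$ is small enough, then $\ell$ stays below $\varepsilon/2$. So $\rho$ does reach $\varepsilon$, and at that moment $D\le\rho+|x|\le2\varepsilon$.
\end{proof}

\appendix

\section{Normal form for a tight binary}\label{A}

We use the notation of Proposition \ref{split}. All functions are analytic in $(Y,\varphi,\eta)$ near $Y=0$, $\eta=0$. The \emph{degree} of a term is its total degree in $(Y,\eta)$, and $O_j$ denotes a function whose terms all have degree at least $j$.

\begin{lem}\label{NF}
Let $H$ be as in \eqref{eq:Heta}. There is a map $\Phi_\eta$, analytic in $(Y,\varphi,\eta)$, with $\Phi_0={\rm id}$ and preserving $\eta\,dJ\wedge d\psi+dI\wedge d\theta$, such that
\[
H\circ\Phi_\eta=g(J)+K_{20}(I)+\eta^2\cN_2(Y,\eta)+O_{21},
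\]
where $\cN_2$ is a polynomial.
\end{lem}

\begin{proof}
The Poisson bracket, multiplied by $\eta$, is
\[
\{f,\chi\}=\big(\p_\psi f\cdot\p_J\chi-\p_Jf\cdot\p_\psi\chi\big)
+\eta\big(\p_\theta f\cdot\p_I\chi-\p_If\cdot\p_\theta\chi\big).
\]
We compose $H$ with finitely many time-one maps of flows defined by this bracket. Every generator $\chi$ will be divisible by $\eta$, so the maps are analytic and are the identity at $\eta=0$. Every map will change $Y$ by $O_2$, so remainders $O_{21}$ remain $O_{21}$. At each step the Hamiltonian has the form $g+K_{20}+\eta^2P+O_{21}$. The homological equations have analytic solutions because $\nu$ and $\omega$ are Diophantine.

\emph{Removing $\psi$.} Let $2\le j\le20$, and suppose that the terms of $\eta^2P$ of degree less than $j$ do not depend on $\psi$. Let $f$ be its part of degree $j$, and solve
\[
\p_\nu\chi=f-\langle f\rangle_\psi .
\]
Then $\chi$ is divisible by $\eta^2$ and has degree $j$. The terms added to $H$ by the Lie series are all divisible by $\eta^2$. One of them is $\{\nu\cdot J,\chi\}=-\p_\nu\chi$, and all the others have degree greater than $j$. After the step $j=20$, we move the terms of higher degree into the remainder. The function $P$ is then independent of $\psi$.

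\emph{Removing $\theta$.} Suppose now that the terms of $\eta^2P$ of degree less than $j$ do not depend on $\theta$ either. With $f$ the part of degree $j$, solve
\[
\eta\,\p_\omega\chi=f-\langle f\rangle_\theta .
\]
This generator is independent of $\psi$, is divisible by $\eta$, and has degree $j-1$. Its flow fixes $J$ and changes $I$ by $O_j$. On functions independent of $\psi$ only the second part of the bracket acts. It produces terms that are independent of $\psi$ and divisible by $\eta^2$, and it raises the degree by $j-1$. So apart from $\{\omega\cdot I,\chi\}=-\eta\,\p_\omega\chi$, all new terms have degree greater than $j$. After the step $j=20$ no angle appears up to degree $20$.
\end{proof}

\end{document}
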